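\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\SP}{\mathcal{SP}_\kappa}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\dist}{dist}

\title[Semadeni-Pe{\l}czy\'nski dimension and polynomials]{Semadeni-Pe{\l}czy\'nski dimension and\\ polynomials in order relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

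\begin{abstract}
We give a short proof of Korpalski's theorem: if $K$ is a finite product of compact lines, exactly $n$ of which have character greater than $\kappa$, then $C(K)$ has $\kappa$-Semadeni-Pe{\l}czy\'nski dimension $n$. Instead of computing derivatives, we approximate the pairing between measures and functions by polynomials in order relations and count their degree.

The same argument shows that $C(K)$ is not isomorphic to a subspace of $C(L)$, a quotient of $C(L)$, or even a quotient of a subspace of $C(L)$, when $L$ is a product with fewer such factors.
\end{abstract}

\maketitle

\section{Introduction}

By a compact line we mean a nonempty linear order whose order topology is compact. This paper concerns the following problem.

\begin{question}\label{q:main}
Let $K$ and $L$ be finite products of compact lines, where $L$ has fewer factors than $K$. Can the Banach space $C(K)$ be isomorphic to a subspace or to a quotient of $C(L)$?
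\end{question}

For metrizable lines it can, by Miljutin's theorem \cite{Mi66}. For nonmetrizable lines, Mart\'inez-Cervantes and Plebanek \cite{MCP19} showed that the topology of the product determines the number of factors. Michalak \cite{Mi20} gave a negative answer to Question \ref{q:main} for lines that are nonmetrizable and separable.

Lines of uncountable character were treated by Korpalski \cite{Ko25}. Following Semadeni \cite{Se60} and Candido \cite{Ca22}, he assigned to a Banach space $X$ and an infinite cardinal $\kappa$ a derivative $\SP(X)$ and, by iteration, a dimension $sp_\kappa(X)$. His main theorem says that $sp_\kappa(C(K))$ is the number $n$ of factors of $K$ of character greater than $\kappa$. The proof computes the derivative. It represents elements of the bidual by $\kappa$-continuous functions, extends these to a product of enlarged lines, identifies $\SP(C(K))$ with a $c_0$-sum of function spaces, and shows that $\SP$ commutes with such sums. Candido \cite{Ca26} has since developed a general theory of such derivatives, with formulas for direct sums and injective tensor products.

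As a corollary, \cite{Ko25} gives a negative answer to Question \ref{q:main} for lines of uncountable character. The part about quotients is deduced there from the assertion that $\SP$ preserves surjections. Candido \cite[Section 3]{Ca26} showed that this assertion fails in general, so that part needs another argument. We are not aware of an earlier one.

We prove the theorem and both parts of the corollary at once, without identifying any derivative. The starting point is that the value of a Dirac measure $\delta_s$ on a box $\{x \colon x\le t\}$ is a product of truth values $[s_i\le t_i]$, one for each line. This suggests an invariant $\deg_\kappa(X)$, the degree of the polynomials in such truth values that are needed to approximate the pairing of $X^*$ with $X$. We show that
\[ n\le sp_\kappa(C(K))\le \deg_\kappa(C(K))\le n. \]
The first inequality comes from functions with a single jump. The second holds because the difference of the two iterated limits of a polynomial has smaller degree. The third is approximation by step functions and finitely supported measures. The degree passes to subspaces and quotients directly from its definition, which gives the corollary. The only outside results needed are the theorems of Hahn--Banach, Alaoglu, Goldstine and Riesz, and Urysohn's lemma.

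Several ingredients have earlier sources. The use of a jump at an inaccessible point goes back to Semadeni, and Lemmas \ref{l:embedding} and \ref{l:jump}, which give the first inequality, are in substance contained in \cite{Ko25}; we include direct proofs. Comparing two iterated limits is the idea of Grothendieck's double limit criterion \cite{Gr52}, and Lemma \ref{l:lift} is a transfinite form of the triangular construction of James \cite{Ja64}. The principle that one linear order accounts for only one independent order relation is familiar from the op-dimension of Guingona and Hill \cite{GH15}.

Section \ref{s:prelim} contains two elementary lemmas on compact lines. In Section \ref{s:objects} we define the degree and compare it with the dimension. The main result, Theorem \ref{t:main}, is proved in Section \ref{s:main}, and Section \ref{s:remarks} collects some remarks.

\section{Preliminaries}\label{s:prelim}

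Banach spaces are real and compact spaces are Hausdorff. We identify $C(K)^*$ with the space $M(K)$ of signed Radon measures and write $\mu(f)=\int f\,d\mu$. The symbols $X\hra Y$ and $Y\onto X$ mean that there is an isomorphic embedding of $X$ into $Y$, respectively a bounded linear surjection of $Y$ onto $X$. The character of a space $Z$ is denoted by $\chi(Z)$, so $\chi(Z)\le\kappa$ means that every point has a neighbourhood base of size at most $\kappa$. A statement in square brackets, such as $[s\le t]$, stands for $1$ if it is true and for $0$ otherwise.

Throughout the paper $\kappa$ is an infinite cardinal and $\lambda=\kappa^+$. For an ordinal $\xi$ and $d\in\omega$, the set of sequences of length $d$ of ordinals below $\xi$ is denoted by $\xi^d$. We write $a\xi$ for the sequence $a$ followed by $\xi$.

\begin{definition}
A subset of the singleton $\lambda^0$ is \emph{large} if it is nonempty. A set $A\subseteq\lambda^{d+1}$ is \emph{large} if
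\[ A'=\{a\in\lambda^d \colon A_a \text{ is unbounded in }\lambda\} \]
is large, where $A_a=\{\xi<\lambda \colon a\xi\in A\}$. A \emph{large rectangle} is a product $A\times B$ of two large subsets of the same $\lambda^d$.
\end{definition}

These are the positive sets for the Fubini powers of the ideal of bounded subsets of $\lambda$. The whole of $\lambda^d$ is large, and so is every superset of a large set. Since $\lambda$ is regular, $(\bigcup_{i<\kappa}A^i)'=\bigcup_{i<\kappa}(A^i)'$. By induction on $d$ we get a pigeonhole principle:
\begin{equation}\label{e:P}
\text{if a union of at most $\kappa$ sets is large, then one of them is large.}\tag{P}
\end{equation}

The first lemma will let us ignore the lines of small character.

\begin{lemma}\label{l:constant}
Let $A\times B$ be a large rectangle, $L$ a compact line, and $s\colon A\to L$, $t\colon B\to L$ arbitrary maps.
\begin{enumerate}
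\item If $\chi(L)\le\kappa$, then $[s(a)\le t(b)]$ is constant on a large subrectangle.
\item For any $L$, the function $[s(a)=t(b)]$ is constant on a large subrectangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $s$ and $t$ take values in a compact space $Z$ with $\chi(Z)\le\kappa$. Call $p\in Z$ a cluster point of $s$ if all its neighbourhoods have large preimages under $s$. By compactness and \eqref{e:P}, every closed set with a large preimage contains a cluster point; in particular, $Z$ does. If $p$ is the only cluster point, then $Z\setminus\{p\}$ is a union of at most $\kappa$ closed sets whose preimages are not large, so $s^{-1}(p)$ is large. The same applies to $t$.

Hence either $s$ and $t$ are both constant on large sets, or $s$ has a cluster point $p$ and $t$ has a cluster point $q\ne p$. In the latter case, take disjoint neighbourhoods $U\ni p$ and $V\ni q$ and pass to $s^{-1}(U)\times t^{-1}(V)$.

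For (1), apply this to $Z=L$, choosing intervals for $U$ and $V$. For (2), the union of the ranges of $s$ and $t$ has size at most $\lambda\le 2^\kappa$, so we may identify it, as a set, with a subset of the Cantor cube $Z=\{0,1\}^\kappa$.
\end{proof}

The second lemma is a standard approximation. Its part (2) is the argument from the proof of the Glivenko--Cantelli theorem.

\begin{lemma}\label{l:grid}
Let $K=\prod_{i=1}^m K_i$ be a product of compact lines and let $\eps>0$. For $t\in K$ put $Q(t)=\prod_{i=1}^m(\leftarrow,t_i]$.
\begin{enumerate}
\item Every $f\in C(K)$ is uniformly within $\eps$ of a rational linear combination of the functions $\one_{Q(t)}$.
\item For every $\mu\in M(K)$ there is a rational linear combination $\nu$ of Dirac measures such that $|\mu(Q(t))-\nu(Q(t))|\le\eps$ for all $t\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\eps$ is arbitrary, it is enough to find real linear combinations. Given finite sets $F_i\subseteq K_i$ containing $\max K_i$, let $r\colon K\to\prod_i F_i$ round each coordinate up: $r(x)_i=\min\{v\in F_i \colon v\ge x_i\}$.

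(1) Cover $K$ by finitely many products of closed intervals on each of which $f$ varies by at most $\eps$. Put the endpoints of these intervals into the sets $F_i$. Then $r$ maps each of the products into itself, so $\|f-f\circ r\|\le\eps$. The fibres of $r$ are products of intervals of the form $(u,v]$ or $(\leftarrow,v]$, so $f\circ r$ is a linear combination of the functions $\one_{Q(t)}$.

(2) Let $\rho_i$ be the $i$-th marginal of $|\mu|$. By regularity, every $x\in K_i$ lies in an open interval $I_x$ with $\rho_i(I_x\setminus\{x\})\le\eps/m$. Cover $K_i$ by finitely many $I_x$, and put the corresponding points $x$ and the endpoints of $I_x$ into $F_i$. Then every interval disjoint from $F_i$ has $\rho_i$-measure at most $\eps/m$. Let $\nu$ be the image of $\mu$ under $r$. We have $r^{-1}(Q(t))\subseteq Q(t)$, and every point of the difference has, for some $i$, its $i$-th coordinate in
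\[ \{u\le t_i \colon [u,t_i]\cap F_i=\emptyset\}. \]
This is an interval disjoint from $F_i$, so $|\mu(Q(t))-\nu(Q(t))|\le\eps$.
\end{proof}

\section{Two invariants and their basic properties}\label{s:objects}

\subsection{Semadeni-Pe{\l}czy\'nski derivative and dimension}
We recall the definitions from \cite{Ko25} and prove the two facts about them that we need.

\begin{definition}
For a Banach space $X$, let $\kappa X$ be the space of those $\phi\in X^{**}$ which, on each subset of $X^*$ of size at most $\kappa$, agree with some element of $X$. Put $\SP(X)=\kappa X/X$, and let $\SP^{(j)}$ be the $j$-th iterate of this operation, with $\SP^{(0)}(X)=X$. The dimension $sp_\kappa(X)$ is the least integer $k\ge-1$ such that $\SP^{(k+1)}(X)=\{0\}$, or $\infty$ if there is none.
\end{definition}

\begin{lemma}\label{l:embedding}
If $X\hra Y$, then $\SP(X)\hra\SP(Y)$.
\end{lemma}

\begin{proof}
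We may assume that $X\subseteq Y$ and identify $X^{**}$ with $X^{\perp\perp}\subseteq Y^{**}$. Restricting functionals to $X$ shows that $\kappa X\subseteq\kappa Y$. Let $\phi\in\kappa X$ and $y\in Y$. Since $\phi$ vanishes on $X^\perp$, the Hahn--Banach theorem gives $\dist(y,X)\le\|y-\phi\|$, and so $\dist(\phi,X)\le2\|y-\phi\|$. Therefore
\[ \dist(\phi,Y)\le\dist(\phi,X)\le 2\dist(\phi,Y), \]
and $\phi+X\mapsto\phi+Y$ is an embedding.
\end{proof}

\begin{lemma}\label{l:local}
If $\Phi\in(\kappa X)^*$ and $E\subseteq\kappa X$ has size at most $\kappa$, then there is $x^*\in X^*$ such that $\phi(x^*)=\Phi(\phi)$ for all $\phi\in E$.
\end{lemma}

\begin{proof}
Extend $\Phi$ to $X^{**}$. By Goldstine's theorem there is a bounded net $(x^*_{F,j})$ in $X^*$, indexed by finite sets $F\subseteq E$ and integers $j\ge1$, with $|\phi(x^*_{F,j})-\Phi(\phi)|<1/j$ for $\phi\in F$. Let $x^*$ be a weak$^*$ cluster point of this net. The set consisting of $x^*$ and the terms of the net has size at most $\kappa$, so each $\phi\in E$ agrees on it with an element of $X$. Thus $\phi(x^*)$ is a cluster point of the net $(\phi(x^*_{F,j}))$, which converges to $\Phi(\phi)$.
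\end{proof}

\subsection{The degree of a Banach space}
A \emph{comparison} on a rectangle $A\times B$ is a function $(a,b)\mapsto[s(a)\le t(b)]$, where $s\colon A\to L$ and $t\colon B\to L$ are arbitrary maps into some compact line $L$. A \emph{polynomial of degree at most $k$} is a linear combination of products of at most $k$ comparisons, which may use different lines. For $k=0$ this means a constant function, and for $k=-1$ the zero function.

\begin{definition}
A \emph{matrix} of a Banach space $X$ is a function
\[ h(a,b)=x_a^*(x_b),\qquad a,b\in\lambda^d, \]
where $d\in\omega$, $x_a^*\in X^*$ and $x_b\in X$ are arbitrary. The \emph{degree} $\deg_\kappa(X)$ is the least integer $k\ge-1$ with the following property: for every matrix $h$ of $X$ and every $\eps>0$, there is a large rectangle on which $h$ is uniformly within $\eps$ of a polynomial of degree at most $k$. If there is no such $k$, the degree is $\infty$.
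\end{definition}

The constant function $1$ is a matrix of every nonzero space, so $\deg_\kappa(X)=-1$ only for $X=\{0\}$.

\begin{lemma}\label{l:monotone}
If $X\hra Y$ or $Y\onto X$, then $\deg_\kappa(X)\le\deg_\kappa(Y)$.
\end{lemma}

\begin{proof}
Every matrix of $X$ is a matrix of $Y$. For an embedding, extend the functionals. For a surjection $T$, take preimages of the vectors and compose the functionals with $T$.
\end{proof}

Next we show that the derivative lowers the degree. A matrix of $\SP(X)$ can be reproduced in $X$ with one extra factor.

\begin{lemma}\label{l:lift}
For every matrix $h$ of $\SP(X)$ on $\lambda^d\times\lambda^d$ there is a matrix $H$ of $X$ on $\lambda^{d+1}\times\lambda^{d+1}$ such that
\[ H(a\xi,b\eta)=h(a,b)\cdot[\xi\le\eta] \]
whenever both $\xi$ and $\eta$ exceed all coordinates of $a$ and $b$.
\end{lemma}

\begin{proof}
Write $h(a,b)=\Phi_a(\phi_b)$, where $\phi_b\in\kappa X$ and each $\Phi_a\in(\kappa X)^*$ vanishes on $X$. We proceed by recursion on $\xi<\lambda$. At stage $\xi$, Lemma \ref{l:local} gives for each $a\in\lambda^d$ a functional $x^*_{a\xi}\in X^*$ such that
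\[ \phi_b(x^*_{a\xi})=h(a,b)\quad(b\in\xi^d),\qquad x^*_{a\xi}(x_{b\eta})=0\quad(b\in\xi^d,\ \eta<\xi). \]
Then the definition of $\kappa X$ gives for each $b\in\lambda^d$ a vector $x_{b\xi}\in X$ which agrees with $\phi_b$ on $\{x^*_{a\eta} \colon a\in\xi^d,\ \eta\le\xi\}$. The matrix $H(a\xi,b\eta)=x^*_{a\xi}(x_{b\eta})$ is as required.
\end{proof}

\begin{proposition}\label{p:drop}
If $\deg_\kappa(X)\le k$ for some $k\in\omega$, then $\deg_\kappa(\SP(X))\le k-1$. Consequently, $sp_\kappa(X)\le\deg_\kappa(X)$ for every Banach space $X$.
\end{proposition}

\begin{proof}
Let $h$ be a matrix of $\SP(X)$ and let $\eps>0$. Take $H$ from Lemma \ref{l:lift}, a large rectangle $A\times B$, and a polynomial $P$ of degree at most $k$ with $|H-P|\le\eps$ on $A\times B$. For $a\in A'$ and $b\in B'$ fix ultrafilters $\cU_a$ on $A_a$ and $\cV_b$ on $B_b$, all of whose members are unbounded in $\lambda$. For a bounded function $g$ on $A\times B$, define two functions on $A'\times B'$ by
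\[ g^+(a,b)=\lim_{\xi\to\cU_a}\lim_{\eta\to\cV_b}g(a\xi,b\eta),\qquad
   g^-(a,b)=\lim_{\eta\to\cV_b}\lim_{\xi\to\cU_a}g(a\xi,b\eta). \]
Both operations are linear and multiplicative. Since $H^+=h$ and $H^-=0$, we have $|h-(P^+-P^-)|\le2\eps$. It remains to find a large subrectangle of $A'\times B'$ on which $P^+-P^-$ is a polynomial of degree at most $k-1$.

Let $c=[s\le t]$ be a comparison occurring in $P$. In its compact line, form the limits $\bar s(a)=\lim_{\xi\to\cU_a}s(a\xi)$ and $\bar t(b)=\lim_{\eta\to\cV_b}t(b\eta)$. By Lemma \ref{l:constant}(2), we may pass to a large subrectangle on which one of the following holds.
\begin{enumerate}
\item[(i)] $\bar s(a)\ne\bar t(b)$ for all $a,b$. Separating these two points by intervals, we see that $c^+$ and $c^-$ are the same comparison $[\bar s\le\bar t\,]$.
\item[(ii)] $\bar s$ and $\bar t$ are constant with the same value $p$. Give $a$ the type $<$, $=$ or $>$ according to how $s(a\xi)$ compares with $p$ for $\cU_a$-almost all $\xi$. Give $b$ a type in the same way, using $t$ and $\cV_b$. By \eqref{e:P}, we may assume that both types are constant. Then $c^+$ and $c^-$ are constant. Indeed, $(c^+,c^-)=(1,0)$ if both types are $<$, and $(c^+,c^-)=(0,1)$ if both are $>$. In the other cases the types alone decide whether $s\le t$.
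\end{enumerate}

Do this in turn for the finitely many comparisons in $P$. A monomial $c_1\cdots c_j$ of $P$, where $j\le k$, contributes a multiple of $c_1^+\cdots c_j^+-c_1^-\cdots c_j^-$ to $P^+-P^-$. If all its factors satisfy (i), this difference is zero. Otherwise each of the two products is a constant times at most $j-1$ comparisons. This proves the first assertion.

Applying it $k+1$ times shows that $\SP^{(k+1)}(X)$ has degree $-1$, so it is the zero space.
\end{proof}

\section{Calculating the dimension and the degree}\label{s:main}

As in \cite{Ko25}, for $n\in\omega$ we let $\cC_\kappa^n$ denote the class of finite products of compact lines in which exactly $n$ factors have character greater than $\kappa$. The number of the remaining factors is arbitrary.

\begin{theorem}\label{t:main}
If $K\in\cC_\kappa^n$, then $sp_\kappa(C(K))=\deg_\kappa(C(K))=n$.
\end{theorem}

Together with Lemma \ref{l:monotone}, this immediately gives the following.

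\begin{corollary}\label{c:main}
Let $K\in\cC_\kappa^n$ and $L\in\cC_\kappa^k$, where $k<n$. Then no closed subspace of $C(L)$ admits a bounded linear surjection onto $C(K)$. In particular,
\[ C(K)\not\hra C(L)\quad\text{and}\quad C(L)\not\onto C(K). \]
\end{corollary}

The case $\kappa=\omega$ answers Question \ref{q:main} for lines of uncountable character. For the theorem we need one lemma for each bound.

\begin{lemma}\label{l:upper}
If $K\in\cC_\kappa^n$, then $\deg_\kappa(C(K))\le n$.
\end{lemma}

\begin{proof}
Write $K=\prod_{i=1}^mK_i$, where $\chi(K_i)\le\kappa$ for $i>n$. Let $\mu_a(f_b)$ be a matrix of $C(K)$ and let $\eps>0$. By \eqref{e:P}, there are an integer $R\ge1$ and a large set $A$ with $\|\mu_a\|\le R$ for $a\in A$. Lemma \ref{l:grid}(1) gives step functions
\[ g_b=\sum_l q_l\one_{Q(t^l(b))}\quad\text{with}\quad\|f_b-g_b\|\le\eps/R. \]
There are only countably many finite rational sequences, so by \eqref{e:P} the sequence $(q_l)$ is the same for all $b$ in some large set $B$. Now Lemma \ref{l:grid}(2) gives measures
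\[ \nu_a=\sum_j w_j\delta_{s^j(a)}\quad\text{with}\quad
   \sup_{t\in K}|\mu_a(Q(t))-\nu_a(Q(t))|\le\frac{\eps}{1+\sum_l|q_l|}. \]
After replacing $A$ by a large subset, the rational sequence $(w_j)$ is the same for all $a\in A$. On $A\times B$ we then have $|\mu_a(f_b)-\nu_a(g_b)|\le2\eps$ and
\[ \nu_a(g_b)=\sum_{j,l}w_jq_l\prod_{i=1}^m\big[s^j(a)_i\le t^l(b)_i\big]. \]
Finitely many applications of Lemma \ref{l:constant}(1) give a large subrectangle on which all the comparisons with $i>n$ are constant. There the polynomial has degree at most $n$.
\end{proof}

\begin{lemma}\label{l:jump}
If $L$ is a compact line with $\chi(L)>\kappa$ and $N$ is a compact space, then $C(N)\hra\SP(C(L\times N))$.
\end{lemma}

\begin{proof}
Take a point $p\in L$ of character greater than $\kappa$. Reversing the order if necessary, we may assume that $(\leftarrow,p)$ has cofinality greater than $\kappa$. For $f\in C(N)$ put $\phi_f(s,y)=[p\le s]\cdot f(y)$. By integration, this bounded Borel function defines an element of $C(L\times N)^{**}$ of norm $\|f\|$.

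We check that $\phi_f\in\kappa C(L\times N)$. By inner regularity, for every $\mu\in M(L\times N)$ the restriction of $|\mu|$ to $(\leftarrow,p)\times N$ is carried by countably many compact subsets of that set. Hence $|\mu|((q,p)\times N)=0$ for some $q<p$. Given at most $\kappa$ measures, a single $q<p$ works for all of them. Choose $u\in C(L)$ equal to $0$ on $(\leftarrow,q]$ and to $1$ on $[p,\rightarrow)$. On the given measures, $\phi_f$ agrees with the continuous function $u(s)f(y)$.

Finally, for $g\in C(L\times N)$ and $y\in N$, the value of $\phi_f-g$ on $\delta_{(p,y)}-\delta_{(s,y)}$ tends to $f(y)$ as $s$ increases to $p$. So $\|\phi_f-g\|\ge\|f\|/2$, and $f\mapsto\phi_f+C(L\times N)$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:drop} and Lemma \ref{l:upper},
\[ sp_\kappa(C(K))\le\deg_\kappa(C(K))\le n. \]
We show by induction that $\SP^{(n)}(C(K))\ne\{0\}$. This is clear for $n=0$. For $n\ge1$ write $K=L\times N$, where $L$ is a compact line with $\chi(L)>\kappa$ and $N\in\cC_\kappa^{n-1}$ (possibly a singleton). By Lemmas \ref{l:jump} and \ref{l:embedding}, the nonzero space $\SP^{(n-1)}(C(N))$ embeds into $\SP^{(n)}(C(K))$.
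\end{proof}

\section{Remarks and problems}\label{s:remarks}

\subsection{Remarks on the two invariants}
The inequality $sp_\kappa\le\deg_\kappa$ can be strict. The space $\ell_1(\omega_1)$ has $sp_\omega$ equal to $0$; see \cite[Section 3]{Ca26}. It maps onto every Banach space of density $\omega_1$, in particular onto each $C([0,\omega_1]^n)$, so its degree $\deg_\omega$ is infinite. Thus $sp_\omega$ can increase under quotients, and this is why we deduce Corollary \ref{c:main} from the degree.

Our argument determines the dimension but not the derivative itself. For the description of $\SP(C(K))$ as a $c_0$-sum of function spaces we refer to \cite[Section 5]{Ko25}.

\subsection{Remark on lines of countable character}
If $K$ is a finite product of first countable compact lines, then both invariants of $C(K)$ vanish. They therefore say nothing about the separable lines studied in \cite{Mi20}, or about Suslin and Aronszajn lines. Corollary \ref{c:main} suggests the following form of Question \ref{q:main}.

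\begin{question}
Let $K$ be a product of $n$ nonmetrizable compact lines and $L$ a product of fewer than $n$ compact lines. Can $C(K)$ be isomorphic to a quotient of a closed subspace of $C(L)$?
\end{question}

\end{document}
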